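\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}
\title{Magnetic confinement, self-trapping and stripe order\\ of holes in nickel perovskites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treating the generalized Holstein t--J model of the NiO$_2$ planes in the limit of large spin, with isotropic exchange $J$ and static breathing modes, we derive exact results at finite doping $x$. No ansatz is made for the spins, the charges or the lattice. Whenever the holes gain the largest energy that hopping and exchange allow, $t^2/8J$ each, they are confined to cages of at most six sites, which we classify. They collapse into single-site polarons precisely above the lattice coupling $g=t^2/20J$ ($t^2/32J$ at $x=1/2$). At $x=1/3$, as $t\to4\sqrt2J$ and $g\to0^+$, the breathing mode selects the pattern observed in La$_{5/3}$Sr$_{1/3}$NiO$_4$: diagonal, site-centred antiphase stripes with antiferromagnetic spin chains inside them. The corrections for finite spin are bounded explicitly.
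\end{abstract}

Whereas light Sr doping turns La$_2$CuO$_4$ into a metal, La$_{2-x}$Sr$_x$NiO$_4$ stays insulating up to $x\approx1$, and its holes crystallize at $x=1/3$ and $1/2$~\cite{Chen}. At $x=1/3$ they fill every third diagonal of the NiO$_2$ plane. These stripes are antiphase boundaries of the N\'eel order~\cite{Lee}, and the spins inside them are antiferromagnetically (AF) correlated along the stripe~\cite{Boothroyd}.

Loos and Fehske~\cite{LF96,LF97}, building on Ref.~\cite{ZO}, described the planes by low-spin holes which move in a high-spin background and couple to oxygen breathing modes. They estimated from spin-wave theory at low doping that AF correlations strongly reduce the hopping, and argued qualitatively that this promotes the self-trapping and ordering of polarons. A lowered threshold was later found numerically for one hole in the t--J model~\cite{MN}, and diagonal stripes appear in Hartree--Fock and Monte Carlo studies of related models~\cite{ZL,YM}. For classical spins without phonons, a carrier is known to trap itself by canting nearby spins~\cite{dG}, and simulations give ferromagnetic islands which at $x=1/3$ form \emph{vertical} stripes~\cite{Aliaga}. None of these works determines the threshold at finite doping exactly, or compares a stripe state with all other states. We do both in the large-spin limit on which spin-wave theory rests. The results are statements (I)--(III) below.

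We place $M=xN$ holes on a periodic square lattice of $N=L^2$ sites, with $L$ even. A site has spin $S\ge1$ if it carries no hole and $S-1/2$ otherwise. In terms of fermionic holons $e_i$, $n_i=e_i^\dagger e_i$, and Schwinger bosons with $\sum_\sigma b_{i\sigma}^\dagger b_{i\sigma}=2S-n_i$,
\begin{align}
{\cal H}={}&-\frac{t}{2S}\sum_{\langle ij\rangle\sigma}\big(e_i^\dagger e_j\,b_{j\sigma}^\dagger b_{i\sigma}+{\rm h.c.}\big)+\frac{J}{S^2}\sum_{\langle ij\rangle}\vec S_i\vec S_j\nonumber\\
&-A\sum_{\langle ij\rangle}u_{ij}(n_i-n_j)+\frac K2\sum_{\langle ij\rangle}u_{ij}^2 ,
\end{align}
with $t,J>0$. For $S=1$ the first term is the rotationally invariant hopping of Ref.~\cite{LF97}, with amplitudes $t$, $t/\sqrt2$ and $t/2$. We take the same exchange constant on all bonds and treat the displacements $u_{ij}$ as classical variables. We put $g=A^2/2K$ and measure energies from $-2JN$.

For $S\to\infty$ a spin is described by a unit spinor $z_i$ with direction $\vec\Omega_i$. Let $h$ be the Hermitian matrix with nearest-neighbour elements $\chi_{ij}=z_i^\dagger z_j$ and no others, so that $\vec\Omega_i\vec\Omega_j=2|\chi_{ij}|^2-1$. Let $\gamma$ be the one-particle density matrix of the holons, with $0\le\gamma\le1$, $\Tr\gamma=M$ and $\rho_i=\gamma_{ii}$. After minimization over the $u_{ij}$ the energy is
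\begin{equation}\label{E}
E=E_0-gB(\rho),\qquad E_0=-t\Tr h\gamma+J\Tr h^2,\qquad B(\rho)=\sum_{\langle ij\rangle}(\rho_i-\rho_j)^2 .
\end{equation}

The passage to this limit is controlled by Lieb's coherent-state method~\cite{Lieb}. The normalized states $|z,n\rangle\propto(\sum_\sigma\bar z_\sigma b_\sigma^\dagger)^{2S-n}(e^\dagger)^n|0\rangle$ resolve the identity with weight $2S+1-n$. Hence any state $\Psi$ defines a probability distribution of spin configurations $z$, and for each $z$ a holon state with a density matrix $\gamma(z)$. We denote averages over $z$ by $[\,\cdot\,]$. We use $\langle z,0|b_\sigma^\dagger e=\sqrt{2S}z_\sigma\langle z,1|$ and the upper symbol $(S+1-n/2)\vec\Omega$ of the spin. The first two terms of (1) then become the averages of their classical forms, with $t$ replaced by $t(1+1/2S)$ and $J$ by $J(S+1-n_i/2)(S+1-n_j/2)/S^2$. Conversely, in a trial state with fixed $z$ one finds $t$ and $J(S-n_i/2)(S-n_j/2)/S^2$. In both cases the error per site is at most $\eta=(t+6J)/S$. Since $B$ is quadratic and $\bar\rho_i=\langle\Psi|n_i|\Psi\rangle=[\rho_i]$, a ground state of (1), of energy $E_S$, obeys
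\begin{equation}\label{Q}
[E]+g\,[B(\rho-\bar\rho)]-\eta N\ \le\ E_S\ \le\ \min E+\eta N .
\end{equation}
We study (\ref{E}) first and return to finite $S$ at the end.

To see how the spin correlations affect the motion of the holes, we start with $g=0$ and complete the square, in the spirit of Rokhsar's bound for large-$N$ antiferromagnets~\cite{Rokhsar}. Put $\lambda=t/4J$ and $\gamma'=\Gamma\gamma\Gamma$, where $\Gamma=\pm1$ on the two sublattices. From $\Gamma h\Gamma=-h$ we get
\begin{equation}\label{D}
\Delta\equiv E_0+\frac{t^2}{8J}M=J\Tr\big(h-\lambda(\gamma-\gamma')\big)^2+\frac{t^2}{8J}\Tr\big(\gamma-\gamma^2+\gamma\gamma'\big)\ \ge0 .
\end{equation}
If $\Delta=0$, then $\gamma$ and $\gamma'$ are mutually orthogonal projections and $h=\lambda(\gamma-\gamma')$. Consequently
\begin{equation}\label{flat}
h^3=\lambda^2h,\qquad P\equiv h^2/\lambda^2=\gamma+\gamma',\qquad\rho_i=P_{ii}/2 ,
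\end{equation}
and the holes fill the eigenspace of $h$ with eigenvalue $\lambda$.

Such states exist at finite doping. In terms of the staggered directions $\vec m_i=\Gamma_i\vec\Omega_i$ we have $|\chi_{ij}|=|\vec m_i-\vec m_j|/2$. Choose an even number of parallel diagonals, at least three apart. Give the ribbons between them alternately the directions $\vec m$ and $\vec m'$, with $|\vec m-\vec m'|=\sqrt2\min(\lambda,\sqrt2)$. Let the sites on each chosen diagonal copy alternately the left and the right ribbon. The bonds with $\chi_{ij}\ne0$ then form disjoint L-shaped trimers, and with one hole in the bonding orbital of each trimer
\begin{equation}\label{trial}
\Delta=2J(\lambda-\sqrt2)_+^2M .
\end{equation}
Thus the bound (\ref{D}) is attained, as $N\to\infty$, for all $\lambda\le\sqrt2$ and $x\le1/3$. To describe all states with $\Delta=0$, we call a bond with $\chi_{ij}\neq0$ a \emph{link}, and a connected set of links a \emph{cluster}.

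\medskip\noindent
(I) {\it Let $h$ be a Hermitian nearest-neighbour matrix on the infinite square lattice with $h^3=\lambda^2h$. Then every cluster is one of the following.
\begin{itemize}
\item[(a)] A plaquette on which $\Tr P=2$.
\item[(b)] A \emph{block}: a rectangle of $2\times3$ sites whose six boundary bonds are links. On each of its two sublattice triples $P=1-kk^\dagger$, where $k$ is a unit vector without zero entries.
\item[(c)] A \emph{chain}: one or more consecutive sites $a$ of a diagonal, the \emph{hubs}, with $P_{aa}=1$. Successive hubs are linked to both of their common neighbours, forming a \emph{joint}. A hub at an end may also be linked to terminal sites. There are no other links.
\end{itemize}
In particular, the holes occupy orthogonal orbitals of at most six sites each.}
\medskip

We call the other sites of a chain its \emph{leaves}. The orbitals of a chain are $(\delta_a+h\delta_a/\lambda)/\sqrt2$, that is, Aharonov--Bohm cages~\cite{Vidal}. So only the list has to be proved.

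The elements of $h^3$ between sites at distance three vanish, which gives two rules. (i) Three consecutive collinear bonds are never all links. (ii) Two sites a knight's move apart are joined by three paths of length three, and it never happens that exactly one of these consists of links. Call two consecutive collinear links $lc$, $cr$ an \emph{axis}, and name the sites above it by
\[
\begin{array}{ccc}l''&c''&r''\\ l'&c'&r'\\ l&c&r\end{array}
\]
Suppose that $rr'$ is a link. As $P$ is the projection on the range of $h$, the vector $k=(1-P)\delta_l$ solves $hk=0$. It vanishes beyond distance two from $l$, and $k_r=-P_{rl}\ne0$. The equation $(hk)_{r'}=0$ involves only $k_r$ and $k_{c'}$. Therefore $c'r'$ is a link and $k_{c'}\ne0$. This and the following conclusions also hold after rotations and reflections.

First let $ll'$ be a link as well. Then so is $l'c'$, and the axis lies in a block. We show that no link leaves the block. By (i) none leaves horizontally. If $r'r''$ is a link, then so is $c''r''$, by the above applied to the axis $l'c'r'$. The axis $rr'r''$ then lies in a block, so that $cc'$ and $c'c''$ are links. If $c'c''$ is a link, $(hk)_{c''}=0$ forces the link $l''c''$ and $k_{l''}\ne0$. The latter requires the link $l'l''$, and the mirror images are links too. Hence any link leaving the block produces a full $3\times3$ grid, which by (i) is a whole cluster.

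This grid cannot occur. On its four edge midpoints write $h^2=C+vv^\dagger$, where $C$ collects the paths through the corners and $vv^\dagger$ those through the centre. The equation at each corner fixes the ratio of two successive entries of a null vector, and $P\ne1$ because $P_{cc''}\ne0$. So on these four sites $h^2=\lambda^2(1-qq^\dagger)$, where $q$ has no zero entries. It follows that $\lambda^2$ is the largest eigenvalue of $C$ and is degenerate, since it is attained on all vectors orthogonal to $q$ and $v$. Now choose the phases so that $q$ alternates in sign around the grid. The corner equations make $C$ positive between successive midpoints, and it vanishes between opposite ones. The degeneracy thus contradicts the Perron--Frobenius theorem.

A block is therefore a whole cluster. On the triple $l,r,c'$ the equations at $l'$ and $r'$ determine the null vector up to a factor, and the other triple is its mirror image. This is case (b).

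Next let $ll'$ not be a link. Then $k_{c'}\neq0$ requires the link $cc'$. Moreover $k$ vanishes at $l''$ and, by (i), at the left neighbour of $l'$. The equations at $l'$ and $c''$ now show that $c'$ is linked only to $c$ and $r'$. The same holds for $r$: a link to the right is excluded by (i), and a downward link would place $r$ in an upright block not containing $l$. Finally, $(h^3)_{lr'}=0$ gives $P_{cr'}=0$. So $crr'c'$ is a joint with hubs $c$ and $r'$.

It remains to assemble a cluster which is not a block. If it has no axis, (ii) forbids a staircase of three links, and the cluster lies within a plaquette. Its matrix between the sublattices either has rank one, giving (a) or a chain with one hub, or is a multiple of a unitary matrix, giving a single joint.

If it has an axis $lcr$, every site linked to $c$ is terminal or a leaf of a joint at $c$. For $l$ and $r$ we have just shown this. For $c'$, a link $c'c''$ would make $c$ the end of an axis with sideways links on both sides, whereas we found that such an end has only two links. A horizontal link at $c'$ forces $ll'$ or $rr'$ by (ii), and then $c'$ belongs to the corresponding joint. The second hub of a joint either has no further link or is the centre of an axis, and the argument repeats. Two joints at one hub cannot share a leaf, so they are opposite and the chain is straight. The hubs make up one sublattice of the cluster, and $P$ is diagonal on them. Hence $P_{aa}=1$, which completes the proof of (I).

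We now include the interaction with the lattice. Its threshold for complete self-trapping can be found for every ratio $t/J$. Since $\gamma\to1-\gamma'$ leaves $E$ unchanged, it suffices to take $x\le1/2$.

\medskip\noindent
(II) {\it Let $g_c=t^2/20J$ for $0<x<1/2$, and $g_c=t^2/32J$ for $x=1/2$. For $g>g_c$ the ground states are exactly the N\'eel states in which each hole sits on a single site and no two holes are adjacent. For $g<g_c$ there is a $c>0$ such that, for large $N$, every ground state has $\sum_i\rho_i(1-\rho_i)\ge cN$.}
\medskip

Put $\kappa=t^2/2J$ and $W=\sum_{\langle ij\rangle}|\gamma_{ij}|^2$. Minimizing bond by bond gives $E_0\ge-\kappa W$. From $\gamma^2\le\gamma$ we have $\sum_i\rho_i(1-\rho_i)\ge2W$, and from $\gamma\ge0$ we have $\rho_i\rho_j\ge|\gamma_{ij}|^2$. Therefore
\begin{equation}\label{B}
B=4M-4\sum_i\rho_i(1-\rho_i)-2\sum_{\langle ij\rangle}\rho_i\rho_j\le4M-10W .
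\end{equation}
At $x=1/2$ we use instead $B\le8\sum_i(\rho_i-\frac12)^2\le4M-16W$. In both cases
\begin{equation}\label{thr}
E+4gM\ge\kappa\,(g/g_c-1)\,W .
\end{equation}
The states named in (II) have $E=-4gM$. For $g>g_c$ a ground state must thus have $W=0$, hence $h=0$ and $B=4M$, and (\ref{B}) identifies it.

For $g<g_c$ and $x<1/2$, put a finite fraction of the holes at distance more than four from all others, and the rest on one sublattice. Spread a small weight $q$ of each isolated hole evenly over its four neighbours, and tilt the central spin so that $\chi_{ij}=(t/2J)\gamma_{ij}$. The energy changes by $(10g-\kappa)q(1-q)+3gq^2<0$ per isolated hole. At $x=1/2$, start from the checkerboard and join the columns in pairs. Move a weight $q$ of each hole to the other column of its pair, and turn $\vec m$ between these two columns so that the same relation holds. The change is $(16g-\kappa)W<0$. In either case $E+4gM\le-c'N$ with $c'>0$, and (\ref{thr}) yields (II).

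For comparison, a single carrier with unreduced hopping $t$ and amplitude $\psi_i\ge0$ has $B\le2\sum_{\langle ij\rangle}(\psi_i-\psi_j)^2$. It therefore does not distort the lattice at all for $g<t/2$. For $t\ll J$, magnetic confinement thus lowers the threshold by a factor $t/10J$ or better.

Above $g_c$ the holes form a checkerboard at $x=1/2$. At $x=1/3$, however, all arrangements without adjacent holes are degenerate, so that fully localized polarons do not explain the stripes. These arise from the cages of (I). We define a \emph{stripe state} by three properties:
\begin{itemize}
\item $\rho_i=1/2$ on every third diagonal, and $\rho_i=1/4$ elsewhere;
\item each ribbon between these stripes is N\'eel ordered, and $\vec m$ is reversed across each stripe;
\item the spins on each stripe alternate in sign, along an axis which is arbitrary for each stripe.
\end{itemize}

\noindent
(III) {\it Let $x=1/3$ and let $L\ge12$ be a multiple of $6$. For every $R$ and $\varepsilon>0$ there is a $\delta>0$, independent of $L$, with the following property. If $0<g<\delta J$ and $-\delta<\lambda-\sqrt2<\delta\sqrt{g/J}$, then
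\begin{equation}\label{en}
\Big|\frac{\min E}{N}+\frac{t^2}{24J}+\frac g{12}\Big|\le\varepsilon g .
\end{equation}
Moreover, in every state with $E\le\min E+\delta gN$, all but a fraction $\varepsilon$ of the $R\times R$ windows agree with a stripe state to within $\varepsilon$ in each $\rho_i$ and $\vec\Omega_i$.}
\medskip

Take any sequence of such states with $\delta\to0$. The trimer state (\ref{trial}) with spacing three has $B=N/12$, so
\begin{equation}\label{cmp}
\Delta-gB\le-gN/12+o(g)N .
\end{equation}
Since $\Delta\ge0$ and $B\le2N$, we find $\liminf B/N\ge1/12$ and $\Delta/JN\to0$. By (\ref{D}), the matrices $h-\lambda(\gamma-\gamma')$, $\gamma-\gamma^2$ and $\gamma\gamma'$ tend to zero in the norm $(N^{-1}\Tr X^\dagger X)^{1/2}$. All operator norms are bounded, so the same is true of $h^3-2h$ and $h^2-2(\gamma+\gamma')$. In particular $\rho_i-(h^2)_{ii}/4\to0$ in mean square.

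Average the spin configurations over translations and pass to a weakly convergent subsequence. The limit is a translation-invariant distribution on the infinite lattice, for which $h^3=2h$ with probability one. Writing $\langle\cdot\rangle$ for its averages and $f_i=P_{ii}-1/2$, we have
\begin{equation}\label{av}
\langle f_0\rangle=\frac16,\qquad\sum_{j=\hat x,\hat y}\langle(f_0-f_j)^2\rangle\ge\frac13 .
\end{equation}
It suffices to show that this distribution is concentrated on stripe states. Then the fraction of deviating windows tends to zero and $B/N\to1/12$, and (\ref{en}) follows from (\ref{cmp}).

Statement (I) did not use the fact that $h$ comes from spins. This enters through $|\chi_{ij}|\le1$ and one identity. For a plaquette with diagonals $aa'$ and $bb'$, put $Q=z_bz_b^\dagger+z_{b'}z_{b'}^\dagger$ and
\[
\alpha=z_a^\dagger Qz_a,\qquad\alpha'=z_{a'}^\dagger Qz_{a'},\qquad\omega=z_a^\dagger Qz_{a'}=(h^2)_{aa'},\qquad\zeta=z_a^\dagger z_{a'} .
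\]
For any Hermitian $2\times2$ matrix, $\alpha+\alpha'-2\,{\rm Re}\,\bar\zeta\omega=(1-|\zeta|^2)\Tr Q$. Here $\Tr Q=2$, so
\begin{equation}\label{pl}
\alpha+\alpha'=2-2|\zeta|^2+2\,{\rm Re}\,\bar\zeta\omega\ \le\ 2+|\omega|^2/2 .
\end{equation}

We first show that the cages fill the plane as tightly as possible. Let $D_i=\sum_j|\chi_{ij}|^2=2P_{ii}$. A hub has $D=2$ and a terminal leaf has $D\le1$. In a joint $\omega=0$, so its leaves have $D_b+D_{b'}=\alpha+\alpha'\le2$. Now assign to each site the number $2/3-P_{ii}$, whose average vanishes by (\ref{av}). Its sum is zero over a block, and positive over a plaquette (a) or an unlinked site. In a chain, let each leaf hand $|\chi_{ab}|^2/6$ to each hub linked to it. The hubs are left with zero and the leaves with $\frac23(1-D_b)$, which is non-negative for a terminal leaf and has a non-negative sum over a joint.

These transfers have bounded range and preserve the average. Hence, with probability one, every site belongs to a block or a chain, every terminal link has modulus one, and every joint has $\alpha+\alpha'=2$. By (\ref{pl}) the hubs of a joint then have $\zeta=0$. They are antiparallel, and so $D_b=D_{b'}=1$. Thus $f=1/2$ on the hubs and $f=0$ on all leaves.

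The breathing mode now removes the blocks. By (\ref{av}), the expression
\begin{equation}\label{F}
2\sum_if_i-\sum_{\langle ij\rangle}(f_i-f_j)^2=4\sum_if_i\big(\tfrac12-f_i\big)+2\sum_{\langle ij\rangle}f_if_j
\end{equation}
has a non-positive average per site. On the right, chain sites contribute nothing to the first sum, and $f$ can be negative only in a block. We charge each negative product $2f_if_j$ to the site with $f<0$, and show that every sublattice triple of a block then contributes a positive amount.

On the triple $l,r,c'$ put $w_i=|k_i|^2>0$, so that $f_i=\frac12-w_i$ and $\sum w_i=1$. For any labelling $i,j,n$ of its sites,
\begin{equation}\label{tr}
4\sum f\big(\tfrac12-f\big)=8(f_if_j+f_jf_n+f_nf_i)=8(w_jw_n-f_i^2).
\end{equation}
If no $f$ is negative, at least two are positive and (\ref{tr}) is positive. Otherwise exactly one is negative, say $f_i=-\theta$. Then $y=w_jw_n\le1/16$, $D_j+D_n=3+2\theta$ and $|(h^2)_{jn}|^2=4y$. There are two cases.
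\begin{itemize}
\item If $i$ is a corner, say $l$, apply (\ref{pl}) to the plaquette with diagonal $rc'$. There $\alpha+\alpha'=D_r+D_{c'}-|\chi_{c'l'}|^2\ge2+2\theta$, whence $\theta\le y$. Since all $f\le1/2$, the charge is at most $4\theta\le4y$.
\item If $i=c'$, then $D_l+D_r\le2+|\chi_{lc}|^2+|\chi_{cr}|^2\le3+|\chi_{lc}\chi_{cr}|^2=3+4y$, whence $\theta\le2y$. Three neighbours of $c'$ form the other triple. There a negative value is at least $-1/8$ by the same bounds, so the positive values sum to at most $5/8$. The charge is at most $2\theta(\frac58+\frac12)\le\frac92y$.
\end{itemize}
In both cases $8\theta^2\le2y$, and the triple contributes at least $8y-2y-\frac92y>0$. It follows that, with probability one, there are no blocks and no adjacent hubs.

The hubs, of density $1/3$, can now be located. A bond between two leaves is not a link, so adjacent leaves are antiparallel. Consider a plaquette at a hub $a$ whose opposite corner is a leaf. Its two sites adjacent to $a$ are then parallel, and their bonds to $a$ have equal moduli.

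This implies that every hub has further hubs on two opposite diagonal neighbours. With two joints the claim is clear. With no joint, the four moduli are $1,1,0,0$ in some order, and they change across two opposite plaquettes. With one joint, $0<\alpha<2$, so the remaining two moduli are $1$ and $0$, and they change across the plaquette opposite to the joint.

Consequently every leaf is adjacent to at least two hubs. The mean number is $4\cdot\frac13/\frac23=2$, so it is exactly two. No hub then has a third diagonal hub neighbour, and the hubs lie on infinite straight diagonals. Label one of them $0$. The leaves on the diagonals $\pm1$ already have two hub neighbours, so the diagonals $\pm2$ consist of leaves. These in turn require the diagonals $\pm3$ to consist of hubs. By induction we obtain the charge pattern of a stripe state.

Each ribbon is a connected set of leaves and is therefore N\'eel ordered. Let $z_L$ and $z_R$ be the spinors of the leaves to the left and right of a stripe, and $Q=z_Lz_L^\dagger+z_Rz_R^\dagger$. For successive hubs, $D_a=D_{a'}=2$ gives $\alpha=\alpha'=1$, and $P_{aa}=1$ gives $\omega=0$. By (\ref{pl}) $\zeta=0$, so the spins alternate along the stripe. In the orthonormal basis $z_a,z_{a'}$ we then have $Q=1$, that is, $z_L^\dagger z_R=0$. These leaves lie on the same sublattice, so $\vec m$ is reversed across the stripe. This proves (III).

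Finally we return to quantum spins. By (\ref{Q}), a ground state of (1) has $[E]-\min E\le2\eta N$ and $[B(\rho-\bar\rho)]\le2\eta N/g$. For $g>g_c$, (\ref{thr}) gives $[W]=O(N/S)$, and then (\ref{B}) gives $\sum_i\bar\rho_i(1-\bar\rho_i)=O(N/S)$. For $g<g_c$ and large $S$ this sum is at least $2[W]\ge cN$. If $\eta/g$ is small enough, Markov's inequality shows that (III) applies to all $z$ outside a set of small probability. The bound on $[B(\rho-\bar\rho)]$ fixes the position of the stripes in most windows, so the pattern appears in $\langle n_i\rangle$ and in $\langle\vec S_i\vec S_j\rangle/S^2$. For $S=1$ the error $\eta$ is not small, and our results give no quantitative prediction there. Statement (III) is also asymptotic: at fixed $g>0$ it bounds the density of defects but does not show it to be zero.

Within these limits, the confinement and self-trapping proposed in Ref.~\cite{LF96} are exact properties of the model, and the same model produces the stripes without Coulomb repulsion or spin anisotropy. At $t=4\sqrt2J$ the vertical island phase of Ref.~\cite{Aliaga} also has $\Delta=0$. It gains only $g/24$ per site from the breathing mode, against $g/12$ for the diagonal stripes. The spins thus fix the size and density of the cages, and the lattice decides how they are arranged. The antiphase boundaries and the AF chains inside them~\cite{Boothroyd} both follow from the condition that neighbouring cages be orthogonal.

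\end{document}
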